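# Essential Dimension of Isogenies at Small Primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár and Zhuang computed the essential dimension of an isogeny of complex abelian varieties of dimension $g$ when its degree is prime to $g!$. We show that their formula does not extend to all degrees. It fails on every abelian variety without an elliptic factor, and it can be wrong by a factor of two. We determine exactly which essential dimensions occur for isogenies of simple abelian varieties with kernel $(\mathbb Z/2)^r$. We also find the correct formula for abelian surfaces, and prove that the original formula holds for all isogenies of odd degree between abelian threefolds.

AMS Subject Classification: 14K02, 14K25, 14E07, 14G22

Key Words: essential dimension, isogeny, theta group, real multiplication, cubic surface

## Introduction

Let $A$ be a complex abelian variety and let $G\subset A$ be a finite subgroup, acting by translations. A *compression* is a dominant $G$-equivariant rational map $A\dashrightarrow Y$, where $G$ acts faithfully on $Y$. Equivalently, it is a $G$-stable field between $\mathbb C$ and $\mathbb C(A)$ on which $G$ acts faithfully. The least possible dimension of $Y$ is the essential dimension [BR] of the isogeny $A\to A/G$. We denote it by $\operatorname{ed}(A,G)$.

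There is an obvious way to compress: divide by an abelian subvariety $B$, and then use Kummer theory to restore the action of $G\cap B$. Write $\operatorname{rk}$ for the minimal number of generators of a group, and put
$$u(A,G)=\min_{B\subset A}\bigl(\dim A/B+\operatorname{rk}(G\cap B)\bigr),$$
where $B$ runs over all abelian subvarieties. Then $\operatorname{ed}(A,G)\le u(A,G)$. The work of Kollár and Zhuang [KZ] leaves the following question.

**Question 0.1.** *Is $\operatorname{ed}(A,G)=u(A,G)$ for all $A$ and $G$?*

The answer is no. The smallest counterexamples are in Section 1, and the extreme ones are in Section 4.

Earlier work gave lower bounds. Gabber treated very general products of elliptic curves in the appendix to [C]. Fakhruddin and Saini [FS], and Farb, Kisin and Wolfson [FKW], studied multiplication by a prime. Kollár and Zhuang answered Question 0.1 affirmatively when $|G|$ is prime to $(\dim A)!$. For arbitrary $G$ and every prime $p$, they proved
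$$\operatorname{ed}(A,G)\ \ge\ \min_{B\subset A}\Bigl(\dim A/B+\frac{p-1}{p}\operatorname{rk}\bigl((G\cap B)[p]\bigr)\Bigr).\tag{1}$$
This implies Brosnan's conjecture that multiplication by any $n\ge2$ has essential dimension $\dim A$.

Suppose that $A$ is simple of dimension $g$ and that $G\cong(\mathbb Z/2)^r$. Then $u(A,G)=\min(r,g)$. Since $r\le 2g$, the known bounds read
$$r/2\ \le\ \operatorname{ed}(A,G)\ \le\ \min(r,g).\tag{2}$$
Question 0.1 predicts that only the upper value occurs. Our main result is that every value occurs.

**Theorem 0.2.** *For every $g\ge1$ there is a simple principally polarized complex abelian variety $A$ of dimension $g$ with the following property. For all integers $r,e$ with $r/2\le e\le\min(r,g)$, there is a subgroup $G\cong(\mathbb Z/2)^r$ of $A$ with $\operatorname{ed}(A,G)=e$.*

In particular, the constant $1/2$ in (1) at the prime $2$ cannot be improved, and the difference $u-\operatorname{ed}$ is unbounded.

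The paper is arranged as follows. In Section 1 we construct compressions from line bundles whose commutator pairing has rank two, and characterize the isogenies of essential dimension one. This already answers Question 0.1, and it gives the correct formula for surfaces. The tool is Mumford's theta group [M]. The pencils that appear are classical in the case of a $(1,2)$-polarization [Ba].

Section 2 treats isogenies of odd degree. We show that the Fermat cubic surface, with its diagonal action of $(\mathbb Z/3)^3$, is never a compression. It follows that Question 0.1 has a positive answer for isogenies of odd degree in dimension three. We do not decide whether this remains true in higher dimension.

In Section 3 we use real multiplication to obtain many independent pencils on one abelian variety. In Section 4 we construct the variety of Theorem 0.2 and prove the matching lower bound. That bound uses degeneration to a torus, an idea that goes back to Gabber [C].

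We close the introduction with a standard upper bound, in the form that we need.

**Proposition 0.3.** *Let $K$ be a $G$-stable field between $\mathbb C$ and $\mathbb C(A)$, and let $N$ be the kernel of the action of $G$ on $K$. Then*
$$\operatorname{ed}(A,G)\le\operatorname{trdeg}_{\mathbb C}K+\operatorname{rk}N.$$
*In particular, $\operatorname{ed}(A,G)\le u(A,G)$.*

*Proof.* Choose $\operatorname{rk}N$ characters of $N$ with trivial common kernel, and extend them to $G$. By Hilbert's Theorem 90, each has a nonzero eigenfunction in $\mathbb C(A)$. Adjoining these functions to $K$ gives a compression. For the last statement, take $K=\mathbb C(A/B)$. ∎

## Section 1. Equivariant Pencils

We recall some facts from [M] and [BL, Chapters 2 and 6]. Let $t_a$ denote translation by $a$. For a line bundle $L$ on $A$, put
$$K(L)=\{a\in A: t_a^*L\cong L\}.$$
This subgroup depends only on the class of $L$ in the Néron–Severi group $\operatorname{NS}(A)$. The group $\operatorname{NS}(A)$ is torsion free, and translations act trivially on it.

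The automorphisms of $L$ covering translations form the theta group, a central extension of $K(L)$ by $\mathbb C^*$. It acts on $H^0(A,L)$, and it acts on ratios of sections through the corresponding translations. Its commutator is an alternating pairing $e^L$ on $K(L)$.

Write $A=V/\Lambda$. If a line bundle $M$ has alternating form $E$ on $\Lambda$, then $A[2]\subset K(M^2)$ and
$$e^{M^2}(\lambda/2,\mu/2)=(-1)^{E(\lambda,\mu)}\qquad(\lambda,\mu\in\Lambda).\tag{3}$$

**Lemma 1.1.** *Suppose that $H^0(A,L)\ne0$, that $G\subset K(L)$, and that the radical $N$ of the restriction of $e^L$ to $G$ has index $4$. Then there is a nonconstant $f\in\mathbb C(A)$ such that $\mathbb C(f)$ is $G$-stable and the kernel of the action of $G$ on $\mathbb C(f)$ is $N$.*

*Proof.* The group $G/N$ has order $4$ and a nondegenerate alternating pairing, so it is $(\mathbb Z/2)^2$. Let $\tilde G$ be the inverse image of $G$ in the theta group. Choose $x,y\in\tilde G$ mapping to generators of $G/N$. Then $xy=-yx$.

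Let $U\subset H^0(A,L)$ be an irreducible $\tilde G$-submodule. The inverse image of $N$ is central in $\tilde G$, so it acts on $U$ by scalars. In particular, $x^2$ and $y^2$ act by scalars.

Let $s\in U$ be an eigenvector of $x$, and put $f=ys/s$. Then $N$ fixes $f$. The element $x$ sends $f$ to $-f$, and $y$ sends $f$ to $c/f$ for some $c\in\mathbb C^*$. Hence $f$ is nonconstant and $G/N$ acts faithfully on $\mathbb C(f)$. ∎

This construction accounts for all the unexpected compressions to curves.

**Theorem 1.2.** *Suppose that $G\ne0$. Then $\operatorname{ed}(A,G)=1$ if and only if one of the following holds.*

*a) $u(A,G)=1$.*

*b) $G\cong(\mathbb Z/2)^2$, and there is a line bundle $L$ such that $H^0(A,L)\neq0$, $G\subset K(L)$, and $e^L$ is nontrivial on $G$.*

*Proof.* Since $G\neq0$, we have $\operatorname{ed}(A,G)\ge1$. Either condition therefore suffices, by Proposition 0.3 and Lemma 1.1.

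Conversely, let $A\dashrightarrow Y$ be a compression to a smooth projective curve. Suppose first that $Y$ has positive genus. The composite map from $A$ to the Jacobian of $Y$ is a homomorphism up to translation. Thus $Y$ is an elliptic curve and, for a suitable origin, $A\to Y$ is a homomorphism. Let $B$ be the identity component of its kernel. Then $G\cap B$ acts trivially on $Y$, so $G\cap B=0$. This gives a).

Now let $Y=\mathbb P^1$. A finite abelian subgroup of $\mathrm{PGL}_2(\mathbb C)$ is cyclic or isomorphic to $(\mathbb Z/2)^2$. In the cyclic case we get a) by taking $B=A$.

In the remaining case there are generators $x,y$ of $G$ and a coordinate $f$ on $Y$ with $t_x^*f=-f$ and $t_y^*f=1/f$. Let $D$ be the divisor of zeros of $f$ on $A$, and let $L=\mathcal O(D)$. Then $t_x^*D=D$, and $t_y^*D$ is the divisor of poles of $f$. Hence the operators
$$h\mapsto t_x^*h,\qquad h\mapsto f^{-1}t_y^*h$$
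define elements of the theta group of $L$ lying over $x$ and $y$. They anticommute, so b) holds. ∎

**Corollary 1.3.** *a) Let $A$ be an abelian surface. Then $\operatorname{ed}(A,G)=1$ if condition b) of Theorem 1.2 holds, and $\operatorname{ed}(A,G)=u(A,G)$ otherwise.*

*b) Let $A\ne0$ be any abelian variety with no elliptic quotient. Then $A$ has a subgroup $G\cong(\mathbb Z/2)^2$ with $\operatorname{ed}(A,G)=1$ and $u(A,G)=2$.*

*Proof.* On a surface we have $\operatorname{ed}\le u\le2$, and each of these numbers vanishes exactly when $G=0$. So a) follows from Theorem 1.2.

For b), choose an ample line bundle $M$ whose form $E$ is not divisible by $2$. Choose $\lambda,\mu\in\Lambda$ with $E(\lambda,\mu)$ odd, and let $G$ be generated by $\lambda/2$ and $\mu/2$. By (3) and Theorem 1.2, $\operatorname{ed}(A,G)=1$. Since $\operatorname{rk}G=2$ and $A$ has no abelian subvariety of codimension one, $u(A,G)=2$. ∎

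## Section 2. Isogenies of Odd Degree

The examples of Section 1 exist because a group of rank two acts on a rational curve. The next such action is that of
$$\Gamma=\mu_3^4/\mu_3\cong(\mathbb Z/3)^3$$
by diagonal matrices on the rational surface
$$X:\quad z_0^3+z_1^3+z_2^3+z_3^3=0.$$
We show that this action produces no counterexample. The proof uses the action of $\Gamma$ on the lines of $X$. The same action underlies Uematsu's computation of the Brauer group of the generic diagonal cubic surface [U].

**Proposition 2.1.** *Embed $\Gamma$ in an abelian variety $A$ in any way. Then there is no dominant $\Gamma$-equivariant rational map $A\dashrightarrow X$.*

*Proof.* Suppose that $\phi$ is such a map. It is defined outside a closed set of codimension at least two. Pullback of divisors along $\phi$ is therefore a homomorphism, compatible with principal divisors and with the action of $\Gamma$.

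Let $\omega$ be a primitive cube root of $1$. Consider the following lines on $X$ and elements of $\Gamma$:
$$\begin{aligned}
\ell_1&:\ z_0+z_1=z_2+z_3=0, &\qquad \gamma_1&=(1,1,\omega,\omega),\\
\ell_2&:\ z_0+z_2=z_1+z_3=0, & \gamma_2&=(1,\omega,1,\omega),\\
\ell_3&:\ z_0+z_3=z_1+z_2=0, & \gamma_3&=(1,\omega,\omega,1).
\end{aligned}$$
Each $\gamma_i$ preserves $\ell_i$. The exponents in the last three coordinates of the $\gamma_i$ form a matrix of determinant $2$, so the $\gamma_i$ generate $\Gamma$.

Put $D_i=\phi^*\ell_i$. The plane $z_0+z_i=0$ cuts $X$ in three lines, each of them a $\Gamma$-translate of $\ell_i$. As $\Gamma$ acts trivially on $\operatorname{NS}(A)$, the class $3[D_i]$ is the pullback of the hyperplane class. As $\operatorname{NS}(A)$ is torsion free, we get $[D_1]=[D_2]=[D_3]$. The three groups $K(\mathcal O(D_i))$ therefore coincide. The $i$-th contains $\gamma_i$, so each contains all of $\Gamma$.

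Write $D=D_1$ and $\gamma=\gamma_1$, and let $\Gamma$ act on functions and divisors by pullback. We claim that for every $\rho\in\Gamma$ there is a $\gamma$-invariant function $n_\rho\in\mathbb C(A)^*$ with
$$\operatorname{div}n_\rho=(D+\rho D+\rho^2D)-3D.$$
Since $\rho\in K(\mathcal O(D))$, there is a function $h$ with divisor $\rho D-D$. This divisor is $\gamma$-invariant, so $\gamma h=\zeta h$ for a constant $\zeta$, and $\zeta^3=1$. Put $n_\rho=h^2\cdot\rho(h)$. It has the stated divisor, and $\gamma n_\rho=\zeta^3n_\rho=n_\rho$. This proves the claim.

Let $\sigma=(1,\omega,1,1)$ and $\tau=(1,1,1,\omega)$. The plane $z_2+z_3=0$ cuts out $\ell_1+\sigma\ell_1+\sigma^2\ell_1$. The plane $z_0+z_1=0$ cuts out $\ell_1+\tau\ell_1+\tau^2\ell_1$. Hence
$$f=\phi^*\!\left(\frac{z_2+z_3}{z_0+z_1}\right)$$
has the same divisor as $n_\sigma/n_\tau$, and so $f$ is $\gamma$-invariant. But $\gamma f=\omega f$, a contradiction. ∎

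The following fact about quotients of abelian varieties is well known.

**Lemma 2.2.** *Let $\phi:A\dashrightarrow Y$ be dominant, where $Y$ is smooth and projective of dimension $n$ and has a nonzero pluricanonical form. Then $\mathbb C(Y)\subset\mathbb C(A/B)$ for an abelian subvariety $B$ of codimension $n$.*

*Proof.* A nonzero $m$-canonical form on $Y$ pulls back to a nonzero section of $\operatorname{Sym}^m\Omega_A^n$. This section is regular outside codimension two, and the bundle is trivial, so the section is constant.

At a general point it has the form $(\theta_1\wedge\dots\wedge\theta_n)^m$, where the $\theta_i$ span the annihilator of $\ker d\phi$. This tensor determines the span of the $\theta_i$. Thus $\ker d\phi$ is the same subspace $V_0\subset V$ at all general points.

The elements of $\mathbb C(Y)$ are then killed by the invariant vector fields in $V_0$, so they are invariant under the image of $V_0$ in $A$. Let $B$ be the identity component of the algebraic subgroup of $A$ fixing $\mathbb C(Y)$. Its Lie algebra contains $V_0$, and its orbits lie in the fibers of $\phi$. So $B$ has codimension $n$. ∎

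**Theorem 2.3.** *Suppose that $G$ has odd order. If $\operatorname{ed}(A,G)\le2$, then $\operatorname{ed}(A,G)=u(A,G)$. In particular, equality holds whenever $\dim A\le3$.*

*Proof.* The second statement follows from the first, because $\operatorname{ed}\le u\le\dim A$. By Theorem 1.2 we may assume that $\operatorname{ed}(A,G)=2$. Let $A\dashrightarrow Y$ be a compression to a smooth projective $G$-surface. We must show that $u(A,G)\le2$.

If $Y$ has a nonzero pluricanonical form, take $B$ as in Lemma 2.2. Then $G\cap B=0$, so $u(A,G)\le 2$. Otherwise $Y$ is birationally ruled, by Enriques' theorem.

Suppose that $Y$ is ruled over a curve $C$ of positive genus. The ruling is given by the Albanese map, so it is $G$-equivariant. As in the proof of Theorem 1.2, $C$ is elliptic and $A\to C$ is a homomorphism. Let $B$ be the identity component of the kernel. The group $G\cap B$ acts trivially on $C$, so it acts faithfully on the generic fiber of the ruling. It is thus an abelian subgroup of odd order of $\mathrm{PGL}_2$ over a field of characteristic zero. Such a group is cyclic, and again $u(A,G)\le2$.

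Finally, suppose that $Y$ is rational. Beauville [Be] proved that if $p$ is odd and $(\mathbb Z/p)^3$ is a subgroup of the complex plane Cremona group, then $p=3$ and the subgroup is conjugate to $\Gamma$ acting on $X$. By Proposition 2.1, $G$ has no such subgroup. Hence $u(A,G)\le\operatorname{rk}G\le2$. ∎

## Section 3. Real Multiplication

One pencil saves one parameter. To save more, we need several line bundles whose pairings have rank two on the same group. Real multiplication supplies them.

Let $F$ be a totally real number field of degree $g$ in which $2$ splits completely. Such a field exists for every $g$. Indeed, by weak approximation there is a monic rational polynomial of degree $g$ that is Eisenstein at $3$ and has $g$ distinct roots in each of $\mathbb R$ and $\mathbb Q_2$. Let $\mathcal O$ be the ring of integers of $F$, and write $2\mathcal O=\mathfrak p_1\cdots\mathfrak p_g$.

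In this section $A=V/\Lambda$ is a principally polarized abelian variety of dimension $g$. We assume that $\mathcal O\subset\operatorname{End}(A)$ and that the Rosati involution fixes $\mathcal O$ pointwise. The lattice $\Lambda$ is a projective $\mathcal O$-module of rank two. Hence
$$A[2]=V_1\oplus\dots\oplus V_g,\qquad V_i=A[\mathfrak p_i]\cong(\mathbb Z/2)^2.$$

**Proposition 3.1.** *For each $i$ there is a nonconstant $f_i\in\mathbb C(A)$ such that $\mathbb C(f_i)$ is $A[2]$-stable and the kernel of the action on it is $\bigoplus_{j\ne i}V_j$.*

*Proof.* Choose $\epsilon\in\mathcal O$ congruent to $1$ modulo $\mathfrak p_i$ and to $0$ modulo every other $\mathfrak p_j$. After adding a large even integer, we may assume that $\epsilon$ is totally positive.

Let $E$ be the Riemann form of the principal polarization, and put $E_i(x,y)=E(\epsilon x,y)$. The endomorphism $\epsilon$ preserves $\Lambda$, is self-adjoint for the polarization, and has positive eigenvalues. So $E_i$ is the Riemann form of an ample line bundle $M_i$.

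The form $E$ is nondegenerate modulo $2$, and $\epsilon$ acts on $A[2]$ as the projection onto $V_i$. By (3), the radical of $e^{M_i^2}$ on $A[2]$ is $\bigoplus_{j\ne i}V_j$. Now apply Lemma 1.1. ∎

Thus $A[2]$ acts on $\mathbb C(f_1,\dots,f_g)$ one factor at a time, as it would on a product of elliptic curves. This happens even when $A$ is simple.

**Corollary 3.2.** *For every subgroup $G\subset A[2]$ and every subset $S\subset\{1,\dots,g\}$,*
$$\operatorname{ed}(A,G)\le |S|+\operatorname{rk}\Bigl(G\cap\bigoplus_{j\notin S}V_j\Bigr).$$

*Proof.* Apply Proposition 0.3 to the field generated by the $f_i$ with $i\in S$. ∎

## Section 4. Analytic Tori and the Examples

We now construct a simple abelian variety to which Section 3 applies, and on which we can bound the essential dimension from below.

Let $\sigma_1,\dots,\sigma_g$ be the real embeddings of $F$. Choose positive real numbers $c_1,\dots,c_g$ such that the $\mathbb Q$-linear map
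$$\ell:F\to\mathbb R,\qquad \ell(a)=\sum_j c_j\sigma_j(a)$$
is injective. This only requires avoiding countably many hyperplanes. Put $\Delta=\ell(F)$, a countable divisible subgroup of $\mathbb R$.

Let $\Omega=\mathbb C((t^\Delta))$ be the field of Hahn series with exponents in $\Delta$, and let $v$ be its valuation. The field $\Omega$ is complete and algebraically closed. It has the cardinality of the continuum, so it is isomorphic to $\mathbb C$ as an abstract field. We fix an isomorphism and use it to regard abelian varieties over $\Omega$ as complex abelian varieties. This does not affect simplicity, polarizations or essential dimension.

We use the following results on rigid analytic tori; see [FP, Chapter 6] and [BoL]. Let $T$ be a torus over $\Omega$ with character group $X(T)$, and let $P\subset T(\Omega)$ be a lattice of full rank.

1. Suppose that $\lambda:P\to X(T)$ is an isomorphism, that the pairing $\lambda(q)(q')$ is symmetric, and that its valuation is positive definite. Then $T/P$ is an abelian variety and $\lambda$ defines a principal polarization.
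2. The endomorphisms of $T/P$ correspond bijectively to the endomorphisms of $T$ that preserve $P$.
3. Every rational function on the abelian variety $T/P$ pulls back to a quotient of theta functions. In particular, it is a quotient of two Laurent series that converge on all of $T$.

Take $T$ to be the torus with character group $\mathcal O$, so that $T(\Omega)=\operatorname{Hom}(\mathcal O,\Omega^*)$. Write $z^b$ for the character given by $b\in\mathcal O$. For $a\in\mathcal O$, define $q_a\in T(\Omega)$ by
$$z^b(q_a)=t^{\ell(ab)}.$$
The form $\ell(ab)$ is symmetric and is positive definite on $\mathcal O\otimes\mathbb R$. Hence $P=\{q_a\}$ is a lattice, and $q_a\mapsto z^a$ defines a principal polarization of the $g$-dimensional abelian variety $A=T/P$.

**Lemma 4.1.** *We have $\operatorname{End}(A)=\mathcal O$. In particular, $A$ is simple and satisfies the hypotheses of Section 3.*

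*Proof.* An endomorphism of $A$ amounts to a pair of additive maps $\alpha,\beta:\mathcal O\to\mathcal O$, giving its action on $P$ and on $X(T)$, such that
$$\ell(\alpha(a)b)=\ell(a\beta(b))\qquad\text{for all }a,b\in\mathcal O.$$
Since $\ell$ is injective, this says that $\alpha(a)b=a\beta(b)$. Setting $a=1$ and then $b=1$ shows that $\alpha$ and $\beta$ are both multiplication by $\alpha(1)$. Conversely, every element of $\mathcal O$ gives such a pair.

As $\mathcal O$ is a domain, $A$ is simple by Poincaré's reducibility theorem. The Rosati involution is a positive involution of the totally real field $F$, so it is the identity. ∎

Since $P$ is torsion free, the group $W=T[2]=\operatorname{Hom}(\mathcal O/2\mathcal O,\{\pm1\})$ embeds in $A[2]$. It decomposes as
$$W=W_1\oplus\dots\oplus W_g,\qquad W_i=\operatorname{Hom}(\mathcal O/\mathfrak p_i,\{\pm1\}),$$
and $W_i$ is a subgroup of order two in $V_i$.

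**Proposition 4.2.** *For every finite subgroup $G\subset A$, we have $\operatorname{ed}(A,G)\ge\operatorname{rk}(G\cap W)$.*

*Proof.* Since $\Delta$ is countable, there is a homomorphism $w:\mathcal O\to\mathbb R$ with $w(b)\notin\Delta$ for all $b\ne0$.

Let $h=\sum_b h_bz^b$ be a nonzero Laurent series converging on $T$. For its nonzero terms, the numbers $v(h_b)+w(b)$ are pairwise distinct, and only finitely many lie below any given bound. So a unique term of $h$ has the smallest value. Call it the leading term, write $\nu(h)$ for its value, and write $d(h)\in\mathcal O$ for its exponent.

Leading terms are multiplicative. They therefore extend to nonzero rational functions on $A$. We obtain a valuation $\nu$ on $\Omega(A)$ extending $v$, and a homomorphism $d:\Omega(A)^*\to\mathcal O$, with
$$\nu(f)\equiv w(d(f))\pmod\Delta.$$
Translation by $x\in W$ multiplies each term $h_bz^b$ by the sign $x(b)$. It therefore multiplies the leading term of a rational function $f$ by $x(d(f))$.

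Put $H=G\cap W\cong(\mathbb Z/2)^s$, and let $K\subset\Omega(A)$ be a compression for $G$. Choose a basis $\chi_1,\dots,\chi_s$ of the character group of $H$. Since $H$ acts faithfully on $K$, there is a nonzero eigenfunction $y_j\in K$ for each $\chi_j$. Comparing leading terms gives
$$\chi_j(x)=x(d(y_j))\qquad(x\in H).$$
Thus $d(y_1),\dots,d(y_s)$ are linearly independent in $\mathcal O/2\mathcal O$, and hence linearly independent over $\mathbb Z$.

It follows that distinct monomials in the $y_j$ have values under $\nu$ that are distinct modulo $\Delta$. No nontrivial $\Omega$-linear combination of them can vanish. So the $y_j$ are algebraically independent over $\Omega$, and $K$ has transcendence degree at least $s$. ∎

We can now prove Theorem 0.2, in the following form.

**Theorem 4.3.** *Let $g,r,e$ be positive integers. There is a simple complex abelian variety of dimension $g$ admitting an isogeny with kernel $(\mathbb Z/2)^r$ and essential dimension $e$ if and only if*
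$$r/2\le e\le\min(r,g).$$
*For a given $g$, all these cases occur on the variety $A$ of Lemma 4.1.*

*Proof.* The inequalities are necessary by (2). Suppose that they hold, and put $m=r-e$. Then $0\le m\le e\le g$. Define
$$G=V_1\oplus\dots\oplus V_m\oplus W_{m+1}\oplus\dots\oplus W_e\ \subset A[2].$$
Its rank is $2m+(e-m)=r$.

Corollary 3.2 with $S=\{1,\dots,m\}$ gives $\operatorname{ed}(A,G)\le m+(e-m)=e$. Since $G$ contains $W_1\oplus\dots\oplus W_e$, Proposition 4.2 gives $\operatorname{ed}(A,G)\ge e$. ∎

For example, take $g=r=2m$ and $e=m$. The formula in Question 0.1 predicts that the resulting isogeny has essential dimension $\dim A$, while its essential dimension is $\frac12\dim A$.

## References

[Ba] Barth, W., "Abelian surfaces with (1,2)-polarization", in *Algebraic Geometry, Sendai 1985*, Adv. Stud. Pure Math. **10** (1987), 41–84.

[Be] Beauville, A., "$p$-elementary subgroups of the Cremona group", J. Algebra **314** (2007), 553–564.

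[BL] Birkenhake, C. and Lange, H., *Complex Abelian Varieties*, second edition, Springer, 2004.

[BoL] Bosch, S. and Lütkebohmert, W., "Degenerating abelian varieties", Topology **30** (1991), 653–698.

[BR] Buhler, J. and Reichstein, Z., "On the essential dimension of a finite group", Compositio Math. **106** (1997), 159–179.

[C] Colliot-Thélène, J.-L., "Exposant et indice d'algèbres simples centrales non ramifiées", with an appendix by O. Gabber, Enseign. Math. **48** (2002), 127–146.

[FKW] Farb, B., Kisin, M. and Wolfson, J., "Essential dimension via prismatic cohomology", Duke Math. J. **173** (2024).

[FP] Fresnel, J. and van der Put, M., *Rigid Analytic Geometry and Its Applications*, Birkhäuser, 2004.

[FS] Fakhruddin, N. and Saini, R., "Finite groups scheme actions and incompressibility of Galois covers: beyond the ordinary case", Doc. Math. **27** (2022).

[KZ] Kollár, J. and Zhuang, Z., "Essential dimension of isogenies", arXiv:2402.15362.

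[M] Mumford, D., *Abelian Varieties*, Oxford University Press, 1970.

[U] Uematsu, T., "On the Brauer group of diagonal cubic surfaces", Q. J. Math. **65** (2014), 677–701.
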